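\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\un}{{\mathbf{1}}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\prf}{\noindent{\bf Proof. }}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rk}{Remark}
\newtheorem{rks}[rk]{Remarks}
\newtheorem{ex}{Example}

\begin{document}

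\title[Function fields with a finite group action]{Rational points of
function fields with a finite group action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $\Gamma$ be a finite group and $q$ a power of a prime $p$. We write
$A(\Gamma)$ for the Burnside ring of finite $\Gamma$-sets, and
$J_q(\Gamma)$ for the subgroup generated by the elements
\[[\Gamma\times^H\P(V)]-[\Gamma/H],\]
where $H$ is a subgroup, $V$ a nonzero finite-dimensional
$\F_q$-representation of $H$, and $\P(V)$ its set of lines. For
$\Gamma=1$, the quotient $A(\Gamma)/J_q(\Gamma)$ is $\Z/q$.

By Ekedahl \cite{ek} and Kahn \cite[Th.~1, Cor.~2]{kahn}, stably
birational smooth projective $\F_q$-varieties have congruent numbers of
rational points modulo $q$. We show that when $\Gamma$ acts, the whole
$\Gamma$-set $X(\F_q)$ is an equivariant stable birational invariant
modulo $J_q(\Gamma)$, and modulo no smaller subgroup (Theorem
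\ref{t2}). There is no restriction on $\Gamma$, $q$ or the dimension. In
particular, \emph{the number of rational points fixed by a $p$-group is
invariant modulo $q$}. We deduce this from the computation of an
equivariant Grothendieck group of varieties (Theorem \ref{t1}), where
the congruence has an unconditional converse.

The ordinary congruence, and Esnault's theorem \cite{es}, have been
extended to fibres of morphisms \cite{fr}, to classes of singular
varieties \cite{bbe,cr} and to regular models \cite{ber}. These results
rest on trace formulas with coefficients of characteristic zero. By
contrast, our invariant is not a function of the equivariant birational
motive with rational coefficients (Example \ref{e1}). The closest
equivariant results I know are two. Koll\'ar and Szab\'o \cite{ks} proved
that the \emph{existence} of a fixed point of a $p$-group is a birational
invariant. Asgarli, Lai, Nakahara and Zimmermann \cite{alnz} proved the
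invariance of the parity of an automorphism of a surface. In
characteristic zero, statements like Theorem \ref{t1} go back to Larsen
and Lunts \cite{ll} and come from weak factorisation; see \cite{bit,krt}
for group actions.

Weak factorisation is not available here. Instead we integrate birational
types over spaces of valuations, one variable at a time, using de Jong's
fibrations in semistable curves \cite{dj,dj2}. The plan of reducing
everything to the exchange of two variables is that of Hrushovski and
Kazhdan \cite{hk} in residue characteristic zero. That exchange takes
place on schemes of dimension $3$, where we adapt the usual comparison of
dual complexes (compare \cite{th}). The boundary terms and the filtration
by dimension in \S\ref{s6} are modelled on \cite{kt,no}.

\section{Birational types}

We fix a perfect field $k$ of characteristic $p$ and a finite $p$-group
$P$. A variety over a field is a separated scheme of finite type. From
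now on, a \emph{function field} is the perfect closure of a finitely
generated extension of $k$, and $E(t)$ also stands for a perfect closure.
If $x$ is a point or a valuation, $k(x)$ is its residue field and
$\kappa(x)$ the perfect closure of $k(x)$. For a variety $S$, we let
$\kappa(S)$ be the product of the $\kappa(x)$ over the generic points. If
$S$ is integral, $K_S$ is its ordinary field of rational functions.

Given function fields $\kappa\subset L$ and $\kappa\subset M$, with
$\kappa$ algebraically closed in $L$, we write $L\cdot M$ for the
fraction field of $L\otimes_\kappa M$. These notations extend factor by
factor to finite products of fields. A \emph{$P$-field} is a finite
product of function fields with a $k$-linear action of $P$. Its
\emph{dimension} is the largest transcendence degree of a factor. It is
\emph{transitive} if $P$ permutes the factors transitively.

\begin{defn} Let a finite group act on an extension of finite products of
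function fields. The extension is \emph{triangular} if it is a finite
succession of extensions $E\subset E(t)$ with $E$ stable and
$g(t)\in E^*t+E$ for all $g$.

For $0\le m\le\infty$, the abelian group $B_m$ is generated by the
isomorphism classes of $P$-fields, with the relations
$[E\times E']=[E]+[E']$, and $[E']=[E]$ if $E\subset E'$ is triangular
and $\dim E'\le m$.
\end{defn}

\begin{lemma}[after Miyata \cite{mi}]\label{l1} Let $G$ be a finite group.
If $E\subset E'$ is triangular for an action of $G\times P$, then
$E^G\subset E'^G$ is triangular for $P$.
\end{lemma}

\prf We may assume that $E'=E(t)$. On each $G$-orbit of factors, choose a
$G$-invariant polynomial $u$ in $t$ of least positive degree. Euclidean
division gives $E[t]^G=E^G[u]$. The group $P$ preserves this ring and
$E^G$, so it acts on $u$ by affine maps. Now take fractions and perfect
closures.\qed

\section{Models}

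A \emph{base} is a pair $(F,R)$, where $F$ is a finitely generated
extension of $k$, and $R$ is either $F$ or a divisorial valuation ring of
$F/k$. Fix one. A \emph{place} of an $F$-variety $S$ is a pair
$z=(s,\cO_z)$, where $s\in S$, the pair $(k(s),\cO_z)$ is a base, and
$\cO_z\cap F=R$. Places are functorial by Abhyankar's inequality. For a
morphism $S\to T$, the places above a place $t=(s,\cO_t)$ of $T$ are the
places of the fibre $S_s$ over the base $(k(s),\cO_t)$. If $X$ is proper
over $R$, a place of $X_F$ has a centre in the closed fibre of $X$, which
is all of $X$ when $R=F$.

\begin{defn} A \emph{model} of an integral $F$-variety $S$ consists of a
normal integral scheme $X$, projective and flat over $R$; a faithful
action of a finite group $G=G_X$ on $X/R$; a stable open set
$X^\circ\subset X_F$ on which the action is free; and a finite universal
homeomorphism $X^\circ/G\to S$.

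The model is \emph{regular} if $X$ is regular and the \emph{boundary}
$D=X\setminus X^\circ$ is a simple normal crossings divisor, each of
whose components is disjoint from its other translates. Its \emph{strata}
are the generic points of the intersections of components of $D$,
including the generic point of $X$.
\end{defn}

Thus $K_X/K_S$ is normal with automorphism group $G$. This group is
transitive on the places $z'$ above a place $z$ of $S$, and
$\kappa(z)=\kappa(z')^{G_{z'}}$; here and below, a point or a place in
subscript denotes a stabiliser. We say that $X'$ \emph{dominates} $X$
when we are given a dominant morphism $X'\to X$ compatible with $K_S$.
Between models, it is equivariant for a surjection $G_{X'}\to G_X$.
Finitely many integral proper $R$-schemes, whose fields of rational
functions are finite over $K_S$, are dominated by one model of a dense
open subset of $S$: use Chow's lemma, and normalise the closure of the
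diagonal in the product of all conjugates.

An \emph{admissible blow-up} of a regular model is the blow-up of a
regular, stable, nowhere dense closed subscheme having normal crossings
with $D$. Adding the exceptional divisor to the boundary, we get a
regular model of an open subset of $S$. We shall use the canonical
embedded resolution of excellent surfaces \cite[Th.~0.3]{cjs} in this
form:

\begin{itemize}
\item[(R)] Let $X$ be a regular model, with $\dim S\le2$. Let $C$ be a
reduced, stable, nowhere dense closed subscheme with no component in $D$.
There is a sequence of admissible blow-ups, trivial outside
$C_{\rm sing}\cup(C\cap D)$, after which the strict transform of $C$ is
regular and transversal to the boundary.
\end{itemize}

\begin{lemma}\label{l2} Let $x$ be a point of a regular model. Every
finite-dimensional semilinear representation $M\ne0$ of $G_x$ over $k(x)$
has a stable full flag. In particular, $\kappa(x)\subset\kappa(\P(M))$ is
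triangular.
\end{lemma}

\prf Let $u_1,\dots,u_r$ be equations of the components of $D$ at $x$.
Their classes span stable lines in $\fm_x/\fm_x^2$. The inertia group $I$
acts on these lines by characters $\chi_i$; let $I_0$ be their common
kernel.

Suppose that $g\in I_0$ has order prime to $p$. By averaging, we may write
$\hat\cO_x=k(x)[[u,y]]$, where $g$ fixes $k(x)$ and the $u_i$, and acts
linearly on the $y_j$. Then $g$ acts trivially on $\hat\cO_x/(y)$, whose
generic point lies over $X^\circ$. So $g=1$.

Hence $I_0$ is a $p$-group and $M^{I_0}\neq0$. The group $I/I_0$ is
abelian of order prime to $p$, and the $\chi_i$ generate its characters.
So $(M\otimes\ell)^I\ne0$ for some tensor product $\ell$ of the above
lines. By Hilbert's Theorem 90 for $G_x/I$, there is a nonzero
$G_x$-invariant vector in $M\otimes\ell$. This gives a stable line in
$M$, and we conclude by induction.\qed

\begin{defn} Let $X,Y$ be models of $S,T$. A \emph{fibration} over a
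morphism $S\to T$ is a semistable curve $g:X\to Y$, equivariant for a
surjection $G_X\to G_Y$ and smooth over $Y^\circ$, with disjoint marked
sections in its smooth locus, such that:\\
(i) $X^\circ$ is the complement of the sections in $g^{-1}(Y^\circ)$;\\
(ii) in each fibre, the components are smooth and geometrically
irreducible, and the nodes are rational;\\
(iii) an element of $G_X$ fixing a node preserves each of the two
components through it.

The generic points, nodes and marked points of a fibre are called
\emph{special}.
\end{defn}

The pull-back of a fibration to a model dominating $Y$ is a fibration.
The next two lemmas are a variant of de Jong's construction \cite{dj2}.

\begin{lemma}\label{l3} Let $S\to T$ be a dominant morphism of integral
$F$-varieties, of relative dimension $1$, with $K_T$ algebraically closed
in $K_S$. Let $X_0$ be a model of $S$. After shrinking $S$ and $T$, there
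is a fibration $X\to Y$ with $X$ dominating $X_0$.
\end{lemma}

\prf We may assume $S,T$ normal. Choose a finite normal extension
$F'/K_T$ such that $K_{X_0}F'$ is the field of a smooth projective
geometrically connected curve $C/F'$, and the points of $C$ not lying
over $X_0^\circ$ are rational. Mark these points; then $C\to X_0$ is a
stable map. Stable maps of given type to a projective $R$-scheme form a
proper stack with finite diagonal \cite[\S2]{ao}, and such a stack has a
finite cover by a scheme \cite[Th.~2.7]{ehkv}. So, after enlarging $F'$
and shrinking $T$, our stable map extends to a family $X\to Y$, where $Y$
is a model of $T$ with $K_Y=F'$.

As $Y$ is normal and the diagonal is finite, the action of
$G=\Aut(K_X/K_S)$ extends to $X$. Define $X^\circ$ by (i). After
shrinking $T$, it is finite over $S$. The action on it is free, because
it maps to $X_0^\circ\times Y^\circ$ and $G\subset G_{X_0}\times G_Y$.

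It remains to obtain (ii) and (iii). Over the absolute integral closure
of $Y$, each node has an \'etale local equation $uv=b^2$. By
quasi-compactness, this already holds after a finite enlargement of $F'$.
Since $Y$ is normal, the ideals $(u,v,b)$ are independent of choices, so
they glue to a stable ideal. Its blow-up is semistable, and replaces each
node by a smooth conic meeting the rest of the fibre in two points. Now
the components are smooth. Also (iii) holds, since each node joins an
exceptional component to a nonexceptional one.

Finally, partition $Y$ into finitely many affine locally closed subsets,
over each of which the geometric components and nodes of the fibres form
finite \'etale covers given by monic polynomials. Lift these polynomials
to open subsets of $Y$, and enlarge $F'$ so that it contains their
roots. This gives (ii).\qed

\begin{lemma}\label{l4} Let $X\to Y$ be a fibration, with $Y$ a regular
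model. There is an equivariant modification $\tilde X\to X$, trivial over
$X^\circ$, such that $\tilde X$ is a regular model with the following
properties. Each stratum lies over a special point $x$ of the fibre of a
stratum of $Y$. For every such $x$, the strata $\sigma$ over $x$ are
fixed by $G_x$, the extensions $\kappa(x)\subset\kappa(\sigma)$ are
triangular, and $\sum_\sigma(-1)^{\codim\sigma}=(-1)^{\codim x}$.
\end{lemma}

\prf The pair $(X,X\setminus X^\circ)$ is log smooth over $Y$, hence log
regular \cite{kato}. By (ii) its log structure is Zariski, and the points
of its fan are the points $x$ of the statement. By (iii) and the
condition on the boundary of $Y$, the group $G_x$ preserves each boundary
component through $x$. So it acts trivially on the cone of $x$.

Take an equivariant regular projective subdivision of the fan \cite{aw},
and then its barycentric subdivision, so that distinct conjugate rays
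never lie in one cone. Let $\tilde X$ be the associated modification
\cite[\S\S9--10]{kato}. The strata over $x$ correspond to the open cones
which partition the open cone of $x$. This gives the formula for the
signs. The field $\kappa(\sigma)$ is obtained from $\kappa(x)$ by
adjoining independent monomials, which $G_x$ multiplies by elements of
$\kappa(x)^*$.\qed

When $\dim S=0$, the normalisation of $R$ in a finite normal extension of
$K_S$ is a regular model. By induction on $\dim S$, Lemmas \ref{l3} and
\ref{l4} show that every model is dominated by a regular model of a dense
open subset.

\section{Sums over strata}

We fix $m$ and consider $B_m$-valued functions on places.

\begin{defn} A \emph{system} on a model $X$ of $S$ assigns to each
$x\in X$ a $P$-field $L_x$ over $\kappa(x)$, possibly zero, with an
action of $G$ on $\coprod\Spec L_x$ which covers the action on $X$ and
commutes with $P$. We require that $P$ act $\kappa(x)$-linearly, that
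$\kappa(x)$ be algebraically closed in each factor, and that each factor
have transcendence degree at most $m+1-\trdeg_kK_S$ over $\kappa(x)$. No
continuity in $x$ is required.

If $z'$ is a place above the place $z$ of $S$, with centre $x$, we set
\[\phi_L(z)=[(L_x\cdot\kappa(z'))^{G_{z'}}]\in B_m.\]
The model \emph{carries} a function $\phi$ if $\phi=\phi_L-\phi_{L'}$ for
two systems. A function on the places of an $F$-variety is
\emph{constructible} if every integral subvariety has a dense open subset
with a model which carries it.
\end{defn}

Systems pull back by the rule $L_{x'}=L_x\cdot\kappa(x')$. By Galois
theory, pulling back to a dominating model does not change $\phi_L$. If
$Z\subset S$ is integral, the normalised closure in $X$ of a component of
its inverse image in $X^\circ$ is a model of a dense open subset of $Z$,
because the action is free. It carries the restriction of $\phi_L$. So
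$\phi_L$ is constructible.

Constructible functions form a group. They are stable under restriction
to subvarieties and extension by zero. They are also stable under
restriction to the fibre over a place $t$: replace a model $X$ by the
normalised closure of its generic point in $X\otimes_R\cO_t$. If $X$
carries $\phi$, it carries the product of $\phi$ with the characteristic
function of any stable condition on the centre in $X$.

Let $X$ be a regular model. For a stratum $\sigma$ in the closed fibre,
let $z_\sigma$ be the place of $S$ given by the $\fm_\sigma$-adic
valuation. Put
\[N(X,\phi)=\sum_\sigma(-1)^{\codim\sigma-\dim R}\phi(z_\sigma),\]
the sum being over the $G$-orbits of these strata. If $D'$ is a stable
union of components of $D$, we define $N(X,D',\phi)$ in the same way,
using only the strata of $D'$. Lemmas \ref{l1} and \ref{l2} give
\begin{equation}\label{eq1}
\phi_L(z_\sigma)=[L_\sigma^{G_\sigma}].
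\end{equation}
Here, and in \S\S3--4, the relations of $B_m$ are only applied to fields
attached to nontrivial valuations or to nongeneric points of a model.
These have dimension at most $m$, by the definition of a system.

\begin{prop}\label{p1} Assume that $\dim S\le2$. If $X$ is a regular model
of $S$ carrying $\phi$, then $N(X,\phi)$ depends only on $S$ and $\phi$.
\end{prop}

\prf Two regular models of $S$ are dominated by a regular model $X'$ of a
dense open subset. Their boundaries have the same inverse image in $X'$,
since in both cases the complement is proper over $S$. For a regular
model $Y$ dominating $X$, write $D_Y$ for the inverse image of $D$. It is
enough to prove that
\[N(X',D_{X'},\phi_L)=N(X,\phi_L).\]
In this proof, the strata of $Y$ are those of $D_Y$.

The generic points contribute equally to both sides. Group the other
strata according to their image in $X$. We may then fix a point
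$\zeta\in D$ of the closed fibre and a transitive factor of $L_\zeta$,
which we call $L$. Let $H\subset G$ be its stabiliser, and $H_Y$ the
inverse image of $H$ in $G_Y$. We must compare, for $Y=X$ and $Y=X'$, the
sums
\begin{equation}\label{eq2}
\sum_\sigma(-1)^{\codim\sigma-1}[E_\sigma],\qquad
E_\sigma=(L\cdot\kappa(\sigma))^{H_{Y,\sigma}},
\end{equation}
taken over the $H_Y$-orbits of strata above $\zeta$.

\emph{Step 1: skeleta.} View the points of the dual complex of $D_Y$ as
real monomial valuations, normalised so that a local equation of $D$ has
value $1$. Restrict them to $K_X^H$. This identifies the quotient of the
complex by $H_Y$ with a compact subset $\Sigma_Y$ of the Hausdorff space
of real valuations of $K_X^H$. The stabiliser of a simplex fixes it
pointwise. So $\Sigma_Y$ is a cell complex, with one open cell of
dimension $\codim\sigma-1\le2$ for each orbit of nongeneric strata.

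Let $v\in\Sigma_Y$ have an extension $v'$ to $K_X$ centred at $\zeta$.
Put $E_v=(L\cdot\kappa(v'))^{H_{v'}}$. Let $C_v$ be the integral closure
of $L^H$ in $E_v$, and $n_v$ its rank over $L^H$. The \emph{label}
$([E_v],[C_v],n_v)$ does not depend on $Y$. Suppose that $v$ is in the
cell of $\sigma$. The residue field of a monomial valuation is obtained
from $\kappa(\sigma)$ by adjoining independent monomials, so $E_v$ is
triangular over $E_\sigma$ by Lemma \ref{l1}. Hence $[E_v]=[E_\sigma]$
and
\[C_v=C_\sigma:=(L\cdot\kappa_0(\sigma))^{H_{Y,\sigma}},\]
where $\kappa_0(\sigma)$ is the algebraic closure of $\kappa(\zeta)$ in
$\kappa(\sigma)$. Consider the following sets of labelled valuations:
\begin{align*}
W_{c,n}&=\{v: [C_v]=c,\ n_v=n\},\\
W'_{e,c}&=\{v:[E_v]=e,\ [C_v]=c\}\qquad(e\neq c).
\end{align*}
With $\chi_c$ the Euler characteristic with compact supports, the sum
\eqref{eq2} is
\[\sum\chi_c(W_{c,n}\cap\Sigma_Y)\,c+
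\sum\chi_c(W'_{e,c}\cap\Sigma_Y)\,(e-c).\]

These sets are locally closed in $\Sigma_Y$. Indeed, a stratum of
codimension $3$ is a closed point, so that $E_\sigma=C_\sigma$. Hence
$W'_{e,c}\cap\Sigma_Y$ is a union of cells of a graph, and any such union
is locally closed. Next, let $\sigma'$ be a specialisation of $\sigma$,
both above $\zeta$. Then $H_{Y,\sigma'}\subset H_{Y,\sigma}$, and
$\kappa_0(\sigma)\subset\kappa_0(\sigma')$ because the closure of
$\sigma$ is normal. So $C_\sigma\subset C_{\sigma'}$, with equality if
the ranks agree. Therefore a cell lying between two cells of $W_{c,n}$ in
the face order belongs to $W_{c,n}$, as required.

Let $W$ be one of these sets, and put
$\mathcal H(Y)=H^*_c(W\cap\Sigma_Y,\Q)$. It suffices to show that
$\mathcal H(X')\simeq\mathcal H(X)$.

\emph{Step 2: if $Y_1\to Y$ is an admissible blow-up, then
$\Sigma_Y\subset\Sigma_{Y_1}$ and restriction
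$\mathcal H(Y_1)\to\mathcal H(Y)$ is bijective.} We may assume that the
centre is the orbit of a connected $Z$. If $Z\not\subset D_Y$, it is
transversal to $D_Y$ and the complex is unchanged. If $Z$ is the closure
of a stratum, the complex is subdivided. In both cases
$\Sigma_{Y_1}=\Sigma_Y$.

Otherwise $Z$ contains no stratum, so all old cells survive. Let
$I\neq\emptyset$ be the set of components of $D_Y$ containing $Z$. The
new strata are indexed by pairs $(y,J)$. Here $J\subset I$, and $y$ is a
generic point of the intersection of $Z$ with some components of $D_Y$
outside $I$. The stratum $(y,J)$ is the generic point of the linear
subspace defined by $J$ in the projectivised normal space of $Z$ at $y$.
By Lemmas \ref{l1} and \ref{l2}, whether its cell is labelled, and by
what, depends only on $y$.

Choose $i\in I$; it is fixed by the stabiliser of $Z$. For
$i\notin J$, pair $(y,J)$ with $(y,J\cup\{i\})$, and transport this
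pairing by the group. A pair is an open simplex together with one open
facet. It is homeomorphic to a closed half-space, so its cohomology with
compact supports vanishes. Ordering the pairs by dimension filters
$\Sigma_{Y_1}\setminus\Sigma_Y$ by closed subsets, and each pair is inside
$W$ or disjoint from it. So
$H_c^*(W\cap(\Sigma_{Y_1}\setminus\Sigma_Y))=0$.

\emph{Step 3: inclusions of skeleta.} Let $Q_Y$ be the space $Y/G_Y$ with
the structure sheaf $\cO_{Y/G_Y}\cap K_S$. It is a normal projective
$R$-scheme with field $K_S$, and $Y\to Q_Y$ is finite. Let $Y_1$ be
another regular model dominating $X$. We claim that \emph{if $Y_1$
dominates $Q_Y$, then $\Sigma_Y\subset\Sigma_{Y_1}$}.

By density and compactness, it is enough to treat a monomial valuation
$v$ with $\Q$-independent weights, at a stratum $\sigma$ of codimension
$r$. Let $s$ be the image of $\sigma$ in $Q_Y$. Choose equations of the
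$r$ components through $\sigma$ in the semilocal ring of its orbit.
Suitable powers of their norms are elements
$y_1,\dots,y_r\in\cO_{Q_Y,s}$. Near $\sigma$, their divisors are positive
multiples of these components, so the $v(y_i)$ are $\Q$-independent.
Moreover, the $y_i$ vanish only over the image of $D$.

Extend $v|_{K_X}$ to $K_{Y_1}$, and let $x$ be its centre. At $x$ the
$y_i$ are units times monomials in the equations of $D_{Y_1}$. So at
least $r$ components pass through $x$. The dimension formula gives
$\codim x\le\codim s=r$. Thus $x$ is a stratum, and its parameters have
independent values. The valuation is therefore monomial, which proves
the claim.

\emph{Step 4: any regular model dominates $Q_Y$ after admissible
blow-ups.} Embed $Q_Y$ in a projective space. It is enough to turn each
ratio $f\in K_S^*$ of coordinates into a morphism to $\P^1$. By (R), we
may assume that $\operatorname{div}f=\sum a_iD_i$ is supported on the
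boundary. Among the components of the sets $D_i\cap D_j$ with
$a_i>0>a_j$, choose one with $a_i-a_j$ maximal, and blow up its orbit.
The exceptional divisor has coefficient $a_i+a_j$, so the new
intersections have smaller differences. The process ends with the zeros
and poles of $f$ disjoint.

To conclude, blow up $X$ to $X_1$ dominating $Q_{X'}$, and then $X'$ to
$X_1'$ dominating $Q_{X_1}$. Step 3 gives restriction maps
\[\mathcal H(X_1')\to\mathcal H(X_1)\to\mathcal H(X')\to\mathcal H(X).\]
Both composites of two consecutive maps are bijective by Step 2. Hence
all three maps are bijective.\qed

\section{Integration}

\begin{lemma}\label{l5} For $\dim S\le2$ and $\phi$ constructible, there is
a unique way to define $\int_S\phi\in B_m$ so that it is additive in
partitions of $S$, and equals $N(X,\phi)$ whenever $X$ is a regular model
of $S$ carrying $\phi$.
\end{lemma}

\prf Call $S$ good if it has such a model, and write $N(S)=N(X,\phi)$.
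Every reduced $S$ has a finite partition into good subvarieties.

Let $S$ be good. Let $Z\subsetneq S$ be integral and closed, and suppose
that its reduced inverse image in $X^\circ$ is regular. By (R), we may
assume that the closure $C$ of this inverse image is regular and
transversal to $D$. A component of $C$ is then a regular model of $Z$.
The blow-up of $C$ is a regular model of $S\setminus Z$. Its strata are
those of $X$, together with the generic points of the projectivised
normal spaces at the strata of $C$. For the latter, the codimension goes
up by one. By \eqref{eq1} and Lemmas \ref{l1} and \ref{l2},
\[N(S\setminus Z)=N(S)-N(Z).\]

Any dense open subset $S'$ of $S$ is reached by finitely many such
removals, first of points and then of curves. By induction on the
dimension, $N(S)=N(S')+\int_{S\setminus S'}\phi$. It follows that the sum
of the $N(S_i)$ over a good partition is independent of the
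partition.\qed

If $f:S\to T$ has fibres of dimension at most $1$, we define $f_!\phi(t)$
as the integral of $\phi$ on the fibre, over the base given by the place
$t$.

\begin{lemma}\label{l6} The function $f_!\phi$ is constructible. If
$S$ and $T$ have dimension at most $2$, then
$\int_Tf_!\phi=\int_S\phi$.
\end{lemma}

\prf By additivity and noetherian induction, we may assume that $S,T$ are
integral, that $f$ is dominant and that $\phi=\phi_L$. We may also shrink
$S$ and $T$.

Suppose that $f$ is finite, so that
$f_!\phi(t)=\sum_{z\mapsto t}\phi(z)$. Choose a regular model $Y$ of $T$
dominating the given model of $S$. With the subgroup
$G'=\Aut(K_Y/K_S)$, it is a regular model of $S$. Then $f_!\phi$ is the
function of the system induced from $G'$ to $G_Y$, and the two sums $N$
agree by \eqref{eq1}.

In relative dimension $1$, factor $f$ through a finite morphism
$T'\to T$, with $K_{T'}$ algebraically closed in $K_S$. A regular model
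of a fibre over $\cO_t$ localises to regular models over the $\cO_{t'}$,
for $t'$ above $t$, and its strata in the closed fibre are partitioned
accordingly. So $f_!$ is the composite of the two direct images. We may
therefore assume that $T'=T$ and, by Lemma \ref{l3}, that $L$ lives on a
fibration $X\to Y$.

Let $G_0$ be the kernel of $G_X\to G_Y$. For $y\in Y$, put
$L_y^\pm=(\prod_xL_x)^{G_0}$. Here $x$ runs through the generic points of
$X_y$ for the sign $+$, and through its nodes and marked points for the
sign $-$. By (ii), these are systems on $Y$, and they commute with base
change. If $Y$ is regular, \eqref{eq1} and Lemmas \ref{l1} and \ref{l4}
give
\begin{equation}\label{eq3}
N(\tilde X,\phi_L)=N(Y,\phi_{L^+}-\phi_{L^-}).
\end{equation}

Let $t=(s,\cO_t)$ be a place of $T$. Normalise $\cO_t$ in the residue
field of a point of $Y^\circ$ above $s$. This gives a regular model of the
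point $s$ over $\cO_t$. It maps to $Y$, and the pull-back of $X$ is a
fibration over it. Formula \eqref{eq3} for this fibration says that
$f_!\phi(t)=\phi_{L^+}(t)-\phi_{L^-}(t)$, which proves constructibility.
The last assertion is \eqref{eq3} again, after pull-back to a regular
model dominating $Y$.\qed

\begin{prop}\label{p2} The integral extends to all $F$-varieties,
additively in $S$ and in $\phi$, with the following properties.\\
a) For any $f:S\to T$, the function $f_!\phi$ obtained by integrating on
the fibres is constructible, and $\int_Tf_!\phi=\int_S\phi$.\\
b) Any model $X_0$ of $S$ is dominated by a regular model $X$ of a dense
open subset $S_0$, such that $\int_{S_0}\phi=N(X,\phi)$ for all $\phi$
carried by $X_0$.
\end{prop}

\prf If $S\subset\A^n$, extend $\phi$ by zero and integrate the
coordinates one at a time, starting with the last. Two consecutive
integrations compute the integral on a fibre $\A^2$, by Lemma \ref{l6}.
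So they may be exchanged, and the order of the coordinates is irrelevant.
Appending further functions on $S$ as coordinates changes nothing, since
the new fibres are single rational points. Concatenating two embeddings,
we see that the result is independent of the embedding. It is additive,
so it extends to all varieties. By Lemma \ref{l6} it agrees with the
previous integral in dimension at most $2$.

For a), reduce to the affine case and list the coordinates of $T$ first.
Then b) follows by induction on $\dim S$ from a), Lemma \ref{l3} and
\eqref{eq3}.\qed

By b), an integral is an integer combination of values of the function.
If $R=F$ and the function is supported at the trivial place of a generic
point, the integral is its value there. Integrals commute with the maps
$B_m\to B_{m'}$ for $m\le m'$.

\section{Smooth varieties}

A \emph{$P$-variety} is a quasi-projective variety with an action of $P$.
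Let $S$ be one over $F$, with $\trdeg_kF+\dim S\le m+1$. For a place $z$
of $S/P$, put
\[\tau(z)=\Big[\prod_{z_1\mapsto z}\kappa(z_1)\Big]\in B_m,\]
where $z_1$ runs through the places of $S$ above $z$. This function is
constructible. Indeed, take a model $X$ of an integral subvariety of
$S/P$, with $K_X$ large. Let $\Xi$ be the set of $S/P$-morphisms
$\Spec K_X\to S$. Then $\tau$ is generically given by the system
$L_x=\kappa(x)^\Xi$.

For a stable set $\Omega$ of places of $S$, put
$\vol\Omega=\int_{S/P}\tau\cdot1_\Omega$. We only use sets defined by
conditions on centres and by inequalities between values of stable
ideals. On each subvariety, such conditions are generically read off from
the centre on a blow-up. So the integrand is constructible. We write
$\tube{Z}$ for the set of places with centre in $Z$, and
$\chi_m(S)$ for the total volume of $S$ when $R=F=k$.

\begin{lemma}\label{l7} Let $R'$ be the normalisation of $R$ in a finite
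product of finite extensions of $F$. Let $P$ act on $R'/R$, transitively
on the maximal ideals, and put $E=\prod_\fm\kappa(\fm)$. Let $P$ act on
$\cA=\A^n_{R'}$ by semilinear affine maps.\\
a) If $n=1$, the generic fibre of $\cA$ has volume $[E(t)]-[E]$.\\
b) Let $m=\infty$, and let $Z$ be a stable subset of the closed fibre.
Then $\vol\tube{Z}=[E]$ if $Z$ contains the generic points of this fibre,
and $\vol\tube{Z}=0$ otherwise.
\end{lemma}

\prf Let $n=1$. An affine map of $p$-power order of a line is a
translation. So the stabiliser of a component of $\P^1_{R'}$, made
faithful, acts freely on the generic affine line. This component is thus
a regular model, and it carries $\tau$ and $\tau\cdot1_{\tube{Z}}$. The
strata in its closed fibre are the generic points and the points at
infinity. This gives a), and b) for $n=1$.

In general, let $M$ be the module of affine functions on $\cA$ modulo
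constants. As $P$ is a $p$-group, $M$ has a nonzero invariant element.
Saturating it gives a stable direct summand of rank one. Continuing, we
write $\cA$ as an equivariant tower of affine lines. Let $\cA\to\cA'$ be
the top step. By the case $n=1$ on the fibres and Proposition \ref{p2} a),
we have $\vol\tube{Z}=\vol\tube{Z'}$. Here $Z'$ is the set of points of
$\cA'$ whose fibre has its generic point in $Z$. We conclude by
induction.\qed

\begin{lemma}\label{l8} Let $R=F=k$ and $m=\infty$. Let $\phi$ be
constructible on $S$, and let $f,g$ be units on $S$. For $n$ large, the
integral of $\phi$ over the set of places $v$ with $v(f)\ge nv(g)>0$ is
zero.
\end{lemma}

\prf Take the direct image by $(f,g):S\to\G_m^2$, and project to the
second factor. Only the place $g=0$ contributes. So we may work over
$R=k[g]_{(g)}$, with a constructible function $\psi$ on $\G_m$ and the
coordinate $f$. Choose a regular model $X$ of a dense open subset, which
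carries $\psi$ and on which $f$ is a morphism to $\P^1$.

For $n$ large, our set avoids the finitely many places outside this open
subset. Its centres then lie among the points $x$ where a horizontal
component of $f=0$ meets the closed fibre. At such a point we have
$f=u^aw^b$ and $g=w^c$ up to units, with $a,c>0$ and $nc>b$. Blow up
crossing points of the boundary above the orbit of $x$ until $f/g^n$
becomes a morphism. The fibre of $x$ is a chain, and $f/g^n$ is
nonconstant on exactly one of its components.

The strata above $x$ which belong to our set are this component and all
components and crossing points between it and the horizontal divisor.
There are as many components as points. By Lemmas \ref{l1} and \ref{l2},
$\psi$ has the same value at all of them. So they cancel.\qed

\begin{prop}\label{p3} If $X$ is a smooth projective $P$-variety over $k$,
then $\chi_\infty(X)=[\kappa(X)]$.
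\end{prop}

\prf Apply Proposition \ref{p2} b) on a partition of $X/P$. We obtain
finitely many places $z_j$ and integers $n_j$ such that
$\vol\tube{Z}=\sum n_j(\tau\cdot1_{\tube{Z}})(z_j)$ for every stable
subset $Z\subset X$. Hence $\chi_\infty(X)$ is the sum of the
$\vol\tube{\zeta}$, where $\zeta$ runs through the orbits of scheme
points of $X$. The generic points contribute $[\kappa(X)]$. We must show
that any other orbit $\zeta$ contributes zero.

The action cannot in general be linearised near $\zeta$. We shall compare
$X$ with a representation by successive linear approximations. Embed a
stable affine neighbourhood $U$ of $\zeta$ as a closed subvariety of a
representation $V$ of $P$. Let $I\subset J$ be the ideals of $U$ and of
the closure $Z$ of $\zeta$ in $V$. For $1\le n\le\infty$, let $\Theta_n$
be the set of places of $V\setminus Z$ which are centred in $\zeta$ and
satisfy $v(I)\ge nv(J)$. Note that $0<v(J)<\infty$ for these places.

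Adding the trivial places of $\zeta$ to $\Theta_\infty$ gives the set
$\tube{\zeta}$ in $X$. Adding them to $\Theta_1$ gives the set
$\tube{\zeta}$ in $V$, which has volume zero by Lemma \ref{l7} b). So it
is enough to show that $\vol\Theta_1=\vol\Theta_\infty$.

First, $\vol\Theta_n=\vol\Theta_\infty$ for $n$ large. Indeed, put
$d=|P|!$. There are invariant polynomials $f_i,g_j$ with
$\min v(f_i)=d\,v(I)$ and $\min v(g_j)=d\,v(J)$ for all places centred
in $V$. To get them, take the $r$-th elementary symmetric function of the
translates of each generator, raised to the power $d/r$, for
$1\le r\le|P|$. Partition $\Theta_1\setminus\Theta_\infty$ according to
the first indices at which the minima are attained. On each part, apply
Lemma \ref{l8} to $f_i$ and $g_j$.

It remains to show that $\vol\Theta_{n+1}=\vol\Theta_n$ for
$1\le n<\infty$. Let $\Omega$ be the set of places $(a,b)$ of $V\times V$
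such that
\[a\in\Theta_{n+1},\quad b\in\Theta_n,\quad v(J(a))=v(J(b)),\quad
v(a-b)\ge n\,v(J(a)).\]
We compute its volume by both projections. Over a given $a$ or $b$,
choose an element $\pi$ of its valuation ring which generates the image
of $J$.

Fix $a\in\Theta_{n+1}$, and write $b=a+\pi^nu$ with $u$ integral. The
inequality $v(I(b))\ge nv(\pi)$ is automatic. The remaining condition
$v(J(b))=v(\pi)$ is an open condition on the reduction of $u$, and it
holds at $u=0$.

Now fix $b\in\Theta_n$, and write $a=b+\pi^nu$. Since $k$ is perfect, $Z$
is smooth at the centre of $b$. So there are functions $h_1,\dots,h_e$
with independent differentials which generate $J$ there, such that
$h_1,\dots,h_c$ generate $I$. We have $c<e$, as $\zeta$ is not generic in
$X$. Since $2n\ge n+1$,
\[h_i(a)\equiv h_i(b)+\pi^n\,dh_i(b)u\pmod{\pi^{n+1}}.\]
Thus the condition $v(I(a))\ge(n+1)v(\pi)$ consists of $c$ independent
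affine congruences on $u$ modulo $\pi$. It defines a coset of a lattice,
which we regard as an affine space over the valuation ring of $b$. The
condition $v(J(a))=v(\pi)$ defines an open subset of its closed fibre. If
$n\ge2$, this is the whole fibre. If $n=1$ it is nonempty, because
$h_e(a)/\pi$ is not constant on the fibre.

In both cases the affine space and the open subset are independent of the
choices. As the fixed place runs through a $P$-orbit, they therefore form
data as in Lemma \ref{l7} b). So both projections have fibre volume
$\tau$, and Proposition \ref{p2} a) gives
$\vol\Theta_{n+1}=\vol\Omega=\vol\Theta_n$.\qed

\section{Rational points modulo projective spaces}\label{s6}

\begin{defn} The abelian group $\bar K(P)$ is generated by the classes of
$P$-varieties over $k$, with the following relations:
$[S]=[Z]+[S\setminus Z]$ for $Z$ closed and stable; $[S']=[S]$ if there
is an equivariant universal homeomorphism $S'\to S$; and
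$[S\times\A^1]=0$ for any action which lifts that on $S$ and is affine on
the fibres.
\end{defn}

\begin{thm}\label{t1} The map $\chi_\infty$ induces an isomorphism
$\bar K(P)\to B_\infty$. It sends the class of a smooth projective
$P$-variety $X$ to $[\kappa(X)]$.
\end{thm}

\prf Each $\chi_m$ is additive. It is invariant under universal
homeomorphisms by Proposition \ref{p2} a). Suppose that $\dim S\le m$,
and let $E$ be the product of the factors of $\kappa(S)$ of dimension
$m$. By Lemma \ref{l7} a), the fibre volumes of $S\times\A^1\to S$ vanish
in $B_m$, except possibly at the trivial places of the $m$-dimensional
generic points. Hence
\begin{equation}\label{eq4}
\chi_m(S\times\A^1)=[E(t)]-[E].
\end{equation}
In particular, $\chi_\infty$ factors through $\bar K(P)$.

Let $B'_m\subset B_m$ be generated by the $P$-fields of dimension at most
$m$. If $\dim S\le m$, then $\chi_m(S)\in B'_m$. If $S$ has pure
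dimension $m+1$, then $\tau$ has values in $B'_m$ away from the trivial
generic places. In that case
\[\chi_m(S)=[\kappa(S)]-\partial S,\qquad \partial S\in B'_m.\]
Every transitive $P$-field is of the form $\kappa(S)$, so surjectivity
follows by induction on the dimension.

For injectivity, we construct compatible homomorphisms
$\rho_m:B'_m\to\bar K(P)$ such that $\rho_m\chi_m(S)=[S]$ when
$\dim S\le m$. Put $\rho_0[E]=[\Spec E]$. Suppose that $\rho_m$ is
defined, and let $E=\kappa(S)$ be transitive of dimension $m+1$. Put
\[\rho_{m+1}[E]=[S]+\rho_m(\partial S).\]
If $S'\subset S$ is a stable dense open subset, then
$\partial S'=\partial S+\chi_m(S\setminus S')$, so $S'$ gives the same
element. So does a universally homeomorphic variety. Any two choices of
$S$ are related by these operations.

On $P$-fields of smaller dimension, let $\rho_{m+1}$ agree with $\rho_m$.
The new relations to check are $[E(t)]=[E]$ with $\dim E=m$. Realise
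$E(t)$ by an action on $S\times\A^1$. Then $\partial(S\times\A^1)=[E]$ by
\eqref{eq4}, whence $\rho_{m+1}[E(t)]=\rho_m[E]$. The identity
$\rho_{m+1}\chi_{m+1}(S)=[S]$ holds by construction and additivity. In
the limit, the $\rho_m$ give a left inverse of $\chi_\infty$. The last
assertion is Proposition \ref{p3}.\qed

We now take $k=\F_q$ and an arbitrary finite group $\Gamma$. Two
$\Gamma$-varieties $X,Y$ are \emph{equivariantly stably birational} if
$\P(\mathcal E)$ and $\P(\mathcal F)$ are equivariantly birational, for
some equivariant vector bundles $\mathcal E$ on $X$ and $\mathcal F$ on
$Y$ of positive rank.

\begin{thm}\label{t2} Let $X,Y$ be smooth projective $\Gamma$-varieties
over $\F_q$ which are equivariantly stably birational. Then
\[[X(\F_q)]\equiv[Y(\F_q)]\pmod{J_q(\Gamma)}.\]
The differences $[X(\F_q)]-[Y(\F_q)]$, for $X,Y$ equivariantly birational
and not necessarily connected, generate $J_q(\Gamma)$.
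\end{thm}

\prf By the definition of $J_q(\Gamma)$, the sets of rational points of
$\P(\mathcal E)$ and $X$ are congruent. So we may assume that $X$ and $Y$
are equivariantly birational. Put $\delta=[X(\F_q)]-[Y(\F_q)]$.

Suppose first that $\Gamma=P$ is a $p$-group. An affine line with an
affine action is a projective line $\P(V)$ minus a fixed point. Universal
homeomorphisms are bijective on $\F_q$-points. Hence $S\mapsto[S(\F_q)]$
defines a homomorphism $\bar K(P)\to A(P)/J_q(P)$. By Theorem \ref{t1},
$[X]=[Y]$ in $\bar K(P)$, so $\delta\in J_q(P)$.

In general, Mackey's formula shows that the $J_q$ are ideals, stable under
induction and restriction. If $H$ is not a $p$-group, it has a nontrivial
irreducible $\F_q$-representation $V$. Then
$[V]=[\P(V\oplus\F_q)]-[\P(V)]$ lies in $J_q(H)$, and $0$ is the only
fixed point of $V$. So $[H/H]$ is congruent to an integer combination of
orbits with smaller stabilisers. By induction,
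$1\equiv\sum n_i[\Gamma/P_i]$ for some $p$-subgroups $P_i$. Therefore
\[\delta\equiv\sum n_i\operatorname{Ind}_{P_i}^\Gamma
\operatorname{Res}_{P_i}^\Gamma\delta\equiv0\pmod{J_q(\Gamma)}.\]

Finally, blowing up the orbit of the origin in
$\Gamma\times^H\P(V\oplus\F_q)$ adds exactly
$[\Gamma\times^H\P(V)]-[\Gamma/H]$ to the class of the rational
points.\qed

In the next three corollaries, $X$ and $Y$ are as in Theorem \ref{t2}.

\begin{cor}\label{c1} Let $H\subset P$ be $p$-subgroups of $\Gamma$, and
let $p^r$ be the largest order of an elementary abelian subgroup of
$N_P(H)/H$. The numbers of $P$-orbits of type $P/H$ in $X(\F_q)$ and
$Y(\F_q)$ are congruent modulo $q/\gcd(q,p^r)$. For $\Gamma=P$, this
modulus is optimal.
\end{cor}

\prf Representations of $p$-groups over $\F_q$ are unipotent. So $J_q(P)$
is generated by the sets $P\times^{H'}\F_q$, where $H'$ acts by
translations through a homomorphism $H'\to\F_q$. If the kernel is $H$,
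such a set consists of $q/[H':H]$ orbits of type $P/H$. The possible
groups $H'/H$ are the elementary abelian subgroups of $N_P(H)/H$ of order
at most $q$.\qed

The case $H=P$ reads:

\begin{cor}\label{c2} For every $p$-subgroup $P$ of $\Gamma$,
\[|X^P(\F_q)|\equiv|Y^P(\F_q)|\pmod q.\]
In particular, $|X^P(\F_q)|\equiv1\pmod q$ if $X$ is equivariantly stably
birational to a point.\qed
\end{cor}

\begin{cor}\label{c3} Let $q\ge4$ be even. An element $g\in\Gamma$ induces
permutations of the same sign on $X(\F_q)$ and $Y(\F_q)$.
\end{cor}

\prf Replacing $g$ by an odd power, we may assume that it generates a
$2$-group. By Corollary \ref{c1}, the numbers of cycles of each length
are congruent modulo $q/2$, which is even.\qed

\begin{rks} a) For $P=1$, Corollary \ref{c2} is \cite[Cor.~2]{kahn}. For
general $P$, that result and the congruence
$|X^P(\F_q)|\equiv|X(\F_q)|\pmod p$ give Corollary \ref{c2} only modulo
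$p$.\\
b) The fixed locus of $S\times\A^1$ is the product of $\A^1$ with a closed
subset of $S^P$. So $S\mapsto S^P$ defines a map
$\bar K(P)\to\bar K(1)$. Thus, over any perfect field of characteristic
$p$, the class of $X^P$ in $\bar K(1)$ is an equivariant birational
invariant.\\
c) By Theorem \ref{t1}, every $P$-field over $\F_q$ has a well-defined
``set of rational points'' in $A(P)/J_q(P)$, whether or not it has a
smooth projective model.
\end{rks}

\section{A converse and a counterexample}

The converse in \cite[\S3]{kahn} is equivalent to the Tate conjecture. In
$\bar K(P)$, which retains more than point counts, there is a converse
which needs no conjecture.

\begin{cor} Two connected smooth projective $P$-varieties $X,Y$ have the
same class in $\bar K(P)$ if and only if $\kappa(X)$ and $\kappa(Y)$ are
linked by a chain of triangular extensions, taken in either direction.
\end{cor}

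\prf The group $B_\infty$ is free on the classes of transitive $P$-fields
for this equivalence relation. Apply Theorem \ref{t1}.\qed

Kahn deduces from the same motivic theorem that
$|X(\F_q)|\equiv1\pmod q$ when the birational motive $\bar h(X)$ is
trivial. This does not extend to fixed loci.

\begin{ex}\label{e1} Let $p=2$, and let $C/\F_q$ be an ordinary elliptic
curve, with its point $\epsilon$ of order $2$. The maps
\[\alpha(x,y)=(-x,y+\epsilon),\qquad\beta(x,y)=(x+\epsilon,-y)\]
generate a group $\Delta\simeq(\Z/2)^2$ of automorphisms of $C\times C$.
Let $X$ be the minimal resolution of the quotient. Torsion translations
act trivially on the rational Chow motive of $C$, and $-1$ acts as $-1$
on $h_1(C)$. By transfer,
$\bar h(X)=\bar h(C\times C)^\Delta=\un$.

The involution $(x,y)\mapsto(-x,y)$ commutes with $\Delta$, so it defines
an action of $P=\Z/2$ on $X$. This action is trivial on $\bar h(X)$. The
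fixed locus has dimension $1$. It contains the image of $0\times C$,
which is the elliptic curve $C/\epsilon$. So, for $n$ sufficiently
divisible,
\[|X^P(\F_{q^n})|=aq^n+b-\sum\omega_i^n,\]
with fixed integers $a,b$ and a nonempty family of complex numbers
$\omega_i$ of absolute value $\sqrt q$. If this were always congruent to
$1$ modulo $q^n$, then $\sum\omega_i^n$ would equal $b-1$ for all large
such $n$, which is impossible.
\end{ex}

\begin{rks} a) I do not know whether Corollary \ref{c3}, or an analogue of
Theorem \ref{t2}, holds for automorphisms of infinite order in all
dimensions. The proof uses the quotient $X/P$.\\
b) The proof of Theorem \ref{t1} cannot dispense with universal
homeomorphisms. This costs nothing for rational points over finite
fields. It should lose information in the Grothendieck group, as shown in
\cite{ass} under a resolution hypothesis.
\end{rks}

\end{document}
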